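\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ld}{\mathcal{L}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{The Capacity Pre-Log of Multiple-Antenna Block-Stationary Gaussian Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

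\begin{abstract}
We study noncoherent Gaussian fading channels with $K$ transmit and $M$ receive antennas, where the fading is independent across antenna pairs and block-stationary in time. For $K=1$ we determine the capacity pre-log for every $M$, every block length and every matrix spectral density. This extends the single-antenna formula of Chen and Veeravalli. We then let $K$ be arbitrary and take the fading to be symbol-by-symbol stationary, with a Doppler band of normalized width $\lambda$. If $\lambda\le 1/(M(K+1))$, the pre-log is $K$ for $M>K$ and $M(1-M\lambda)$ for $M\le K$. For every $\lambda$ we give upper and lower bounds that differ by less than one. The lower bound is the value suggested by counting dimensions, but we show that it is not always tight: varying the power of one antenna, with a period proportional to the logarithm of the SNR, can do strictly better. All results hold under a peak or an average power constraint.
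\end{abstract}

\section{Introduction}

When neither end of a fading link knows the channel realization, part of the received signal must be spent on learning it. At high SNR this cost is measured by the capacity \emph{pre-log}, the limiting ratio of capacity to the logarithm of the SNR.

With one antenna at each end, the pre-log is well understood. If the fading is independent from block to block, and its covariance over a block of length $T$ has rank $Q$, the pre-log is $1-Q/T$ \cite{MH99,ZT02,LV04}. If the fading is symbol-by-symbol stationary and its spectrum occupies a fraction $\lambda$ of the band, the pre-log is $1-\lambda$ \cite{L05}. Chen and Veeravalli \cite{CV07} unified these results for the \emph{block-stationary} model, where the loss is the average rank of the matrix spectral density divided by $T$. They left the extension to several antennas open.

For several antennas, exact results have mostly required independent blocks. Zheng and Tse \cite{ZT02} solved the case of constant fading within a block. Morgenshtern \emph{et al.} \cite{MRY13}, with the converse of \cite{YDMR11}, found that one transmit antenna and $M$ receive antennas give the pre-log $\min\{1-1/T,M(1-Q/T)\}$, provided the covariance satisfies a linear independence condition. Koliander \emph{et al.} \cite{KRDH14} treated several transmit antennas when the covariances of different antenna pairs are in general position, which excludes identically distributed links.

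For stationary fading, Koch and Lapidoth \cite{KL05} showed that additional transmit antennas do not change the pre-log when there is one receive antenna. With $K$ transmit and $M$ receive antennas, the best known lower bound is that of Etkin and Tse \cite{ET06},
\begin{equation}
m(1-m\lambda),\qquad m\le\min\{K,M\}.\label{ET}
\end{equation}
The pre-log itself is listed as unknown in \cite{MRY13,AKG13}, even for $K=1$.

In this paper we first determine the pre-log of the block-stationary channel with $K=1$, with no condition on the spectral density (Theorem~\ref{th:simo}). We then consider bandlimited stationary fading with arbitrary $K$ and $M$. We locate the pre-log to within less than one (Theorem~\ref{th:bounds}) and determine it exactly for underspread channels (Theorem~\ref{th:under}). For small $\lambda$ and large arrays it is close to $1/\lambda$, whereas (\ref{ET}) never exceeds $1/(4\lambda)$. Finally, we disprove the natural formula for the whole range of parameters (Theorem~\ref{th:counter}).

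\begin{remark}
Salim and Slock \cite{SS08} announced that (\ref{ET}), with $m=\min\{K,M,1/(2\lambda)\}$, is the exact pre-log. Their expression agrees with Theorem~\ref{th:under} when $M\le K$, but it does not hold in general. For instance, if $K=1$, $M=2$ and $\lambda\le1/2$, the pre-log is $1$ and not $1-\lambda$. Theorem~\ref{th:bounds} shows that it also fails for some channels with $K=M$.
\end{remark}

\section{Notation and System Model}

\subsection{Notation}
Logarithms are natural. We write $\hh$ for differential entropy, $\mathsf H$ for discrete entropy, and $\circ$ for the entrywise product of matrices. Conjugate, transpose and adjoint are denoted by $*$, $\top$ and $\dagger$. All Gaussian variables are centered and circularly symmetric.

For $Q\succeq0$ put $\Ld(Q)=\log\det(I+Q)$. This function is increasing and concave, and $\Ld(GQG^\dagger)\le\Ld(\|G\|^2Q)$. The increment $\Ld(Q+Q')-\Ld(Q)=\Ld(Q'^{1/2}(I+Q)^{-1}Q'^{1/2})$ is nonincreasing in $Q$. The same identity gives
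\begin{equation}
\Ld(Q)+\Ld(\Pi Q'\Pi)\le\Ld(Q+Q')\le\Ld(Q)+\Ld(Q')\label{sub}
\end{equation}
for every orthogonal projection $\Pi$ with $Q\Pi=0$.

The SNR is $\rho$, and $s=\log\rho$. We always let the codeword length $n$ tend to infinity first and $\rho$ second. A term $o(ns)$ is one that, divided by $ns$, vanishes in this order of limits, uniformly over inputs. Constants in $O(\cdot)$ may depend on the channel and on fixed auxiliary parameters, but not on $n$, $\rho$ or the input. We take $n$ to be a multiple of any period under consideration.

\subsection{System Model}
The channel is
\begin{equation}
y_t=H_tx_t+z_t,\qquad x_t\in\C^K,\quad y_t\in\C^M,\quad\|x_t\|^2\le\rho.\label{model}
\end{equation}
The noise vectors $z_t$ are i.i.d. $\mathcal{CN}(0,I_M)$. Noise, fading and input are independent. The $MK$ entries of $H_t$ are independent copies of one unit-variance Gaussian process. This process is block-stationary: its consecutive blocks of length $T$ form a stationary vector process, with a $T\times T$ matrix spectral density $S(\nu)$, $\nu\in[0,1)$.

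As in \cite{CV07}, the capacity and the pre-log are
\[
C(\rho)=\lim_{n\to\infty}\frac1n\sup I(x^n;y^n),\qquad\chi=\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}.
\]
Our upper bounds hold for the upper limits and our lower bounds for the lower limits. A constant factor in the power constraint does not affect $\chi$.

Let $R_n$ be the covariance matrix of $n$ consecutive samples of one fading process, and let $X_j=\diag(x_{j,1},\dots,x_{j,n})$. Then
\begin{equation}
\hh(y^n|x^n)=M\,\E\,\Ld\Big(\sum_jX_jR_nX_j^\dagger\Big)+O(n).\label{cond}
\end{equation}
For $\cM\subseteq\{1,\dots,T\}$, let $S_\cM$ be the corresponding principal submatrix of $S$, and put
\[
\bar d(\cM)=\int_0^1\rank S_\cM(\nu)\,d\nu,\qquad\bar d=\bar d(\{1,\dots,T\}).
\]
Szeg\H{o}'s theorem for integrable matrix densities \cite{WM57} and \cite[Lemma 1]{CV07} give
\begin{equation}
\lim_{n\to\infty}\frac1n\Ld(\rho R_n)=\frac1T\int_0^1\Ld(\rho S(\nu))\,d\nu=\frac{\bar d}{T}\,s+o(s).\label{szego}
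\end{equation}

Section~\ref{sec:asym} develops general bounds and solves the case $K=1$. Section~\ref{sec:stat} treats several transmit antennas under stationary fading, and Section~\ref{sec:concl} states what remains open. The longer proofs are in the appendices.

\section{Asymptotic Capacity at High SNR}\label{sec:asym}

\subsection{Lower Bound and Upper Bound}

In view of (\ref{cond}), the main task is to estimate $\hh(y^n)$. Our lower bound follows the Jacobian method of \cite{MRY13,KRDH14}, and the use of B\'ezout's theorem and of subharmonicity comes from \cite{KRDH14}. What is needed in addition is an error term that is linear in $n$ and does not depend on the conditioning of $R_n$.

\begin{lemma}\label{lem:jac}
Let $m\le K$. For $j\le m$ and $t\le n$, fix complex numbers with $|\alpha_{j,t}|^2\le\rho$ and $|\xi^0_{j,t}|\le1$. Use only $m$ transmit antennas, with $x_{j,t}=\alpha_{j,t}\xi_{j,t}$, where the $\xi_{j,t}$ are i.i.d. and uniform on the unit disk. Then
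\begin{equation}
\hh(y^n)\ge\E\,\Ld\Big(\diag_t(H_tD_tH_t^\dagger)+I_M\otimes\sum_jW_jR_nW_j^\dagger\Big)-O(n).\label{jac}
\end{equation}
Here $H_t$ is restricted to its first $m$ columns, $D_t=\diag_j(|\alpha_{j,t}|^2)$, and $W_j=\diag_t(\alpha_{j,t}\xi^0_{j,t})$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:jac}.
\end{IEEEproof}

The upper bounds use a test density, as in the duality approach of \cite{LM03}.

\begin{lemma}\label{lem:dual}
Let $v\in\C^k$ be random with $\E\|v\|^2\le\rho^2$, and let $\Sigma$ be a random matrix with $0\prec\Sigma\preceq I$. Then
\[
\hh(v|\Sigma)\le k\,\E\log(1+v^\dagger\Sigma v)-\E\log\det\Sigma+O(\log s).
\]
\end{lemma}
\begin{IEEEproof}
The function $\det\Sigma\,(1+v^\dagger\Sigma v)^{-k-1/s}$ has integral $\pi^k\Gamma(1/s)/\Gamma(k+1/s)=O(s)$. Normalize it and bound the entropy by the cross-entropy. The extra exponent contributes at most $s^{-1}\log(1+\rho^2)=O(1)$.
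\end{IEEEproof}

We also record that the type of power constraint is immaterial. This was expected to be true; see \cite{L05,AKG13}.

\begin{proposition}\label{pro:avg}
Let $C_{\rm av}(\rho)$ be the capacity under the constraint $\sum_t\E\|x_t\|^2\le n\rho$. Then $C(\rho)\le C_{\rm av}(\rho)\le C(\rho\log\rho)+O(1)$.
\end{proposition}
\begin{IEEEproof}
Let $\cT=\{t:\|x_t\|^2>\rho s\}$, so that $\E|\cT|\le n/s$. We have
\[
I(x^n;y^n)\le\mathsf H(\cT)+I(x^n;y_{\cT^c}|\cT)+I(x^n;y_\cT|y_{\cT^c},\cT).
\]
The first term is $O(n)$. The second is at most the mutual information obtained by setting the input to zero on $\cT$, and that input has peak power at most $\rho s$. The third is at most $\hh(y_\cT|\cT)-\hh(z_\cT|\cT)$. By the Gaussian entropy bound and concavity, this is at most $M(n/s)\log(1+\rho s)=O(n)$.
\end{IEEEproof}

\subsection{Asymptotic Analysis}

In the rest of this section $K=1$. For a finite set $A\subset\Z$, let $d(A)$ be the rank of the covariance matrix of one fading process at the times in $A$.

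\begin{definition}
An \emph{admissible partition} consists of a set $\cM\subseteq\{1,\dots,T\}$ and $p\ge0$ nonempty finite sets $A_1,\dots,A_p\subset\Z$, such that $\cM+T\Z$ and the translates $A_i+kT$, $k\in\Z$, partition $\Z$. Its \emph{weight} is
\[
w=M\bar d(\cM)+\sum_{i=1}^p\big(Md(A_i)-1\big).
\]
Let $w^\star$ be the least weight.
\end{definition}

Since $|\cM|+\sum_i|A_i|=T$, the weight takes only finitely many values.

\begin{theorem}\label{th:simo}
For the channel (\ref{model}) with $K=1$ and any $M$, $T$ and $S$,
\begin{equation}
\chi=1-\frac{M\bar d-w^\star}{T}.\label{simo}
\end{equation}
\end{theorem}
\begin{IEEEproof}
We describe the idea here and give the full proof in Appendix~\ref{app:simo}. On a finite set $A$, the noiseless output depends on $|A|$ input symbols and $Md(A)$ fading parameters. One parameter is redundant, because a common factor can be moved from the input to the fading. So each admissible partition bounds the dimension of the output by $T+w$ per block, and $M\bar d$ of these dimensions are taken by the fading. For achievability we show that the Jacobian in Lemma~\ref{lem:jac} loses rank for no other reason.
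\end{IEEEproof}

\begin{remark}
For independent blocks, the rank formula behind (\ref{simo}) is a Dilworth truncation, and it is closely related to Lov\'asz's theorem on generic hyperplane sections \cite{Lov77}. In general $R_n$ can have full rank for every $n$, so we need a version for random operators on $\ell^2(\Z)$, which we prove directly.
\end{remark}

\subsection{Previous Results as Special Cases of Theorem~\ref{th:simo}}

\begin{example} \textsl{One Receive Antenna}

If $M=1$, every weight is nonnegative and the partition into singletons has weight zero. Hence $\chi=1-\bar d/T$, which is \cite[Theorem 1]{CV07}.
\end{example}

\begin{example} \textsl{Constant Fading within Block}

Let the fading be constant within each block, and let the spectral density of the block values be positive on a set of measure $\lambda$. Without finite classes the weight is $M\lambda$. With a finite class it is at least $M-1$, and the partition into blocks attains this value. Therefore
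\[
\chi=1-\frac1T\max\{0,\,1-M(1-\lambda)\}.
\]
For $\lambda=1$ this is the value $1-1/T$ of \cite{ZT02}. For $T=1$ it reads
\[
\chi=\min\{1,M(1-\lambda)\},
\]
which extends \cite{L05} to any number of receive antennas and any spectral support.
\end{example}

\begin{example} \textsl{Time-Selectivity within Block}

Let the blocks be independent, with covariance of rank $Q$. Splitting a class along block boundaries lowers the weight, so $w^\star$ is the minimum of $\sum_A(Md(A)-1)$ over the partitions of $\{1,\dots,T\}$. Suppose that any $Q$ coefficients of a block are linearly independent. A class of size at most $Q$ can then be split into singletons at no cost, and a larger class has weight $MQ-1$. Thus $w^\star=\min\{T(M-1),MQ-1\}$ and
\[
\chi=\min\{1-1/T,\;M(1-Q/T)\},
\]
as in \cite{MRY13,YDMR11}. Those papers need a linear independence condition of this kind, whereas (\ref{simo}) covers every covariance matrix.
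\end{example}

\section{Symbol-by-Symbol Stationary Fading Model}\label{sec:stat}

We now allow any $K$ and take $T=1$. We assume that $S$ is positive almost everywhere on an interval of length $\lambda\in(0,1)$ and zero elsewhere, as for the Jakes spectrum. After a frequency shift the interval is $[0,\lambda)$.

For $\mu\ge0$, let $P_\mu$ be the $n\times n$ matrix with entries $\int_0^\mu e^{2\pi\ii\nu(t-t')}d\nu$. For a scalar or vector sequence $x$ of length $n$, put
\[
\Phi(x,\mu)=\Ld\Big(\sum_jX_jP_\mu X_j^\dagger\Big).
\]

\begin{lemma}\label{lem:phi}
(a) The function $\Phi(x,\cdot)$ is nondecreasing and concave, with $\Phi(x,0)=0$ and $\Phi(x,1)=\sum_t\log(1+\|x_t\|^2)$.

(b) If $\|x_t\|^2=O(\rho)$, then for fixed $k$, replacing $R_n$ by $P_\lambda$ in $\Ld(Q+I_k\otimes\sum_jX_jR_nX_j^\dagger)$ changes its value by $o(ns)$, uniformly in $Q\succeq0$. In particular,
\begin{equation}
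\hh(y^n|x^n)=M\,\E\Phi(x,\lambda)+o(ns).\label{cond2}
\end{equation}
\end{lemma}
\begin{IEEEproof}
A frequency shift is a diagonal unitary and commutes with $X_j$. So $\Phi(x,\mu+\epsilon)-\Phi(x,\mu)$ is the increment obtained by adding the band $[-\epsilon,0)$ to the band $[0,\mu)$. It is nonincreasing in $\mu$, which gives (a).

For $c>1$ we have $P_\lambda\preceq cR_n+R'$ and $R_n\preceq cP_\lambda+R''$. Here $R'$ and $R''$ are the Toeplitz matrices of the densities $1_{\{0<S<1/c\}}$ and $S1_{\{S>c\}}$, whose supports have measure tending to zero as $c\to\infty$. The factor $c$ costs $O(n\log c)$. Now (b) follows from (\ref{sub}) and (\ref{szego}).
\end{IEEEproof}

\subsection{Bounds on the Pre-Log}

With $m$ active transmit antennas, the input has $m$ dimensions per symbol. The fading occupies $m\lambda$ dimensions at each receive antenna, which leaves $M(1-m\lambda)$. This count suggests the value
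\[
\chi_0=\max_{m\in\{1,\dots,K\}}\min\{m,\,M(1-m\lambda)\}.
\]
The two terms in the minimum are equal at the real number $m^\star=M/(1+M\lambda)$.

\begin{theorem}\label{th:bounds}
For all $K$, $M$ and $\lambda$,
\begin{equation}
\chi_0\le\chi\le\min\{K,\;M(1-\lambda),\;m^\star\}.\label{bounds}
\end{equation}
\end{theorem}

The bounds coincide if $m^\star\ge K$, if $m^\star\le1$, or if $m^\star$ is an integer. In all other cases they lie between $\lfloor m^\star\rfloor$ and $m^\star$, so they always differ by less than one. For example, if $K=M=10$ and $\lambda=1/10$, then $\chi=5$, while (\ref{ET}) gives $5/2$.

The proof uses two results. The first allows the power to vary in time, which we shall need again in Section~\ref{sec:power}.

\begin{proposition}\label{pro:ach}
Let $m\le\min\{K,M\}$. The input of Lemma~\ref{lem:jac}, with all $\alpha_{j,t}\ne0$, satisfies
\begin{equation}
I(x^n;y^n)\ge\sum_{j,t}\log|\alpha_{j,t}|^2+(M-m)\,\Phi\Big(\alpha\xi^0,\frac{M\lambda}{M-m}\Big)-M\sum_j\Phi(\alpha_j,\lambda)-o(ns).\label{ach}
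\end{equation}
Here $\alpha\xi^0$ is the entrywise product, and the middle term is omitted if $m=M$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

The second treats the output as the input of an auxiliary fading channel.

\begin{lemma}\label{lem:path}
If $M\ge2$, then for every $\epsilon>0$,
\[
\hh(y^n)\le M\,\E\Phi(y,1/M+\epsilon)+\epsilon ns+o(ns).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:path}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:bounds}]
Values $m>M$ do not increase $\chi_0$, so let $m\le\min\{K,M\}$. Take $\alpha_{j,t}=\sqrt\rho$ in (\ref{ach}). If $m=M$, we obtain $\chi\ge M(1-M\lambda)$. Otherwise put $\mu=M\lambda/(M-m)$ and $\xi^0_{j,t}=e^{2\pi\ii(j-1)\mu t}$. Then $\Phi(\alpha\xi^0,\mu)=\Ld(\rho P_{m\mu})$, and (\ref{szego}) gives
\[
\chi\ge m+(M-m)\min\{1,m\mu\}-Mm\lambda=\min\{M(1-m\lambda),m\}.
\]

The bound $\chi\le K$ holds even if the receiver knows the fading. Lemma~\ref{lem:dual} with $\Sigma=I$ and Jensen's inequality give $\hh(y^n)\le M\E\Phi(x,1)+o(ns)$. Since $\Phi(x,\lambda)\ge\lambda\Phi(x,1)$, (\ref{cond2}) yields $\chi\le M(1-\lambda)$. For $M=1$ this implies $\chi\le m^\star$.

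Let $M\ge2$, and let $Y_r=\diag_t(y_{r,t})$. Then
\[
\E\Big[\sum_rY_rP_\mu Y_r^\dagger\,\Big|\,x^n\Big]=M\mu I+M\sum_jX_j(P_\mu\circ R_n)X_j^\dagger.
\]
The convolution of $S$ with $1_{[0,\mu)}$ is at most $1$ and is supported in $[0,\lambda+\mu]$. Hence $P_\mu\circ R_n\preceq P_{\lambda+\mu}$. By the concavity of $\Ld$ and Lemma~\ref{lem:phi}(a),
\[
\E\Phi(y,\mu)\le\E\Phi(x,\lambda+\mu)+O(n)\le(1+\mu/\lambda)\,\E\Phi(x,\lambda)+O(n).
\]
Insert this in Lemma~\ref{lem:path} and let $\epsilon\to0$. We get $\hh(y^n)\le(M+1/\lambda)\E\Phi(x,\lambda)+o(ns)$. With (\ref{cond2}) and $\hh(y^n)\le Mns+O(n)$, this gives
\[
I(x^n;y^n)\le\frac{\hh(y^n)}{1+M\lambda}+o(ns)\le m^\star ns+o(ns).
\]
\end{IEEEproof}

\subsection{Underspread Channels}

When $M\le K$ and $\lambda$ is small, $m^\star$ lies slightly below $M$, and (\ref{bounds}) leaves a gap. The next theorem closes it.

\begin{theorem}\label{th:under}
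If $\lambda\le\dfrac1{M(K+1)}$, then
\[
\chi=\begin{cases}K,&M>K,\\ M(1-M\lambda),&M\le K.\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
If $M>K$, then $M(1-K\lambda)>M-1\ge K$, and Theorem~\ref{th:bounds} applies. If $M\le K$, achievability also follows from Theorem~\ref{th:bounds}. The converse is proved in Appendix~\ref{app:under}, and its idea is as follows. The transmitter can make $\hh(y^n|x^n)$ smaller only by leaving some directions of the fading unobserved. From such directions we construct an approximate linear relation among the outputs, with bandlimited coefficients. This relation lowers $\hh(y^n)$ by at least as much as was saved.
\end{IEEEproof}

\begin{remark}
Thus a single receive antenna in excess of $K$ removes the whole pre-log penalty of an underspread channel. For $K=M\ge2$ the range of $\lambda$ is nearly optimal. The formula $\chi=M(1-M\lambda)$ holds for $\lambda\le1/(M^2+M)$, and the choice $m=M-1$ in $\chi_0$ shows that it fails for every $\lambda>1/M^2$.
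\end{remark}

\subsection{Time-Varying Power}\label{sec:power}

In every case where the results above determine $\chi$, it equals $\chi_0$. It is natural to conjecture that this is always so, but the conjecture is false.

\begin{theorem}\label{th:counter}
Let $K=3$, $M=7$ and $\lambda=5/21$. Then $\chi_0=2$, but
\[
\chi\ge2+\frac{\log(4/3)}{168\log9}>2.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:counter}.
\end{IEEEproof}

In this channel, two and three active antennas give the same value in $\chi_0$. The input in the proof keeps two antennas at full power and varies the power of the third, with a period proportional to $\log\rho$. On this time scale the constant in the strong Szeg\H{o} limit theorem contributes to the pre-log. It enters (\ref{ach}) eight times with a positive sign and seven times with a negative sign.

\section{Conclusion}\label{sec:concl}

We determined the pre-log of block-stationary Gaussian fading channels with one transmit antenna and any number of receive antennas. For bandlimited stationary fading with any numbers of antennas, we determined it in the underspread range and whenever $m^\star\ge K$, $m^\star\le1$ or $m^\star$ is an integer.

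For the remaining values of $\lambda$ we know the pre-log only to within less than one. Theorem~\ref{th:counter} shows that the dimension count is not the general answer there. We have also not treated $K\ge2$ with a block length $T>1$, or with a spectral support that is not an interval.

\appendices

\section{Proof of Lemma~\ref{lem:jac}}\label{app:jac}

Write each fading vector as $R_n^{1/2}$ times a standard Gaussian vector. Let $V\in\C^p$, $p=O(n)$, collect these standard Gaussian variables, the $\xi_{j,t}$ and the noise. Then $\hh(V)\ge0$ and $\E\|V\|^2\le p$. The output is a polynomial map of degree at most two from $\C^p$ to $\C^{Mn}$. Its complex Jacobian $J$ satisfies
\[
JJ^\dagger=I+\diag_t(H_tD_tH_t^\dagger)+I_M\otimes\sum_jX_jR_nX_j^\dagger.
\]

Let $\sigma=\sigma(V)$ be a set of $Mn$ columns that maximizes $|\det J_\sigma|$. Then $\mathsf H(\sigma)\le p\log2$, and the Cauchy--Binet formula gives $|\det J_\sigma|^2\ge2^{-p}\det JJ^\dagger>0$. On the set where $\sigma$ takes a given value, the map $V\mapsto(y^n,V_{\sigma^c})$ has real Jacobian determinant $|\det J_\sigma|^2$. By B\'ezout's theorem it is at most $2^{Mn}$-to-one there. Splitting this set into $2^{Mn}$ Borel sets on which the map is injective, we obtain
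\[
\hh(V|\sigma)+\E\log|\det J_\sigma|^2-Mn\log2\le\hh(y^n,V_{\sigma^c}|\sigma)\le\hh(y^n)+O(n).
\]
Hence $\hh(y^n)\ge\E\log\det JJ^\dagger-O(n)$.

It remains to replace $\xi$ by $\xi^0$. We have $\det JJ^\dagger=\|f\|^2$, where $f$ is the vector of maximal minors of $J$. A single variable $\zeta=\xi_{j,t}$ occurs in only $M$ rows, so $f$ has degree at most $M$ in $\zeta$. Let $|\zeta^0|\le1$. For every $z\in\C$,
\[
\E\log|\zeta-z|\ge\max\{\log|z|,-\tfrac12\}\ge\log|\zeta^0-z|-\log2-\tfrac12.
\]
Project $f(\zeta)$ on the direction of $f(\zeta^0)$ and factor the resulting scalar polynomial. This gives $\E\log\|f(\zeta)\|\ge\log\|f(\zeta^0)\|-O(1)$. Replacing the $mn$ variables one at a time proves (\ref{jac}).

\section{Proof of Theorem~\ref{th:simo}}\label{app:simo}

Write $h_t\in\C^M$ for the single column of $H_t$.

\subsection{Converse}

We first reduce to inputs of nearly constant modulus. If $|x_t|>1$, write $x_t=b_tx'_t$, with $b_t\in\{1,e^{-1},e^{-2},\dots\}$ and $\sqrt\rho/e<|x'_t|\le\sqrt\rho$. Otherwise put $b_t=0$ and $x'_t=\sqrt\rho$. Revealing $b^n$ to the receiver costs $O(n\log s)$. The outputs with $b_t=0$ contribute at most $Mn\log2$, as in Proposition~\ref{pro:avg}. Given $b^n$, the other outputs can be simulated from the outputs for $x'^n$ by scaling and adding noise. We may therefore assume that $\sqrt\rho/e<|x_t|\le\sqrt\rho$. Then (\ref{cond}) and (\ref{szego}) give
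\begin{equation}
\hh(y^n|x^n)=\frac nTM\bar d\,s+o(ns).\label{cond3}
\end{equation}

Fix an admissible partition. The outputs at the times in $\cM+T\Z$ carry at most $s+O(1)$ nats per symbol about the input, even when the fading is known. Applying (\ref{cond3}) to these times, we see that their entropy is at most $(n/T)(|\cM|+M\bar d(\cM))s+o(ns)$.

Let $A$ be a finite class and let $t_0\in A$. For $t\in A\setminus\{t_0\}$, round $\sqrt\rho\,x_t/x_{t_0}$ to a Gaussian integer $q_t$, and put $q_{t_0}=\sqrt\rho$. The array $G=(x_{t_0}h_t)_{t\in A}$ lies in a fixed subspace of dimension $Md(A)$. Round it to a point $\hat G$ of a fixed lattice in that subspace. The pair $(q,\hat G)$ has entropy at most $(|A|-1+Md(A))s+O(1)$, and $y_t-q_t\hat G_t/\sqrt\rho$ has mean square $O(1)$. Hence
\[
\hh(y_A)\le(|A|-1+Md(A))s+O(1).
\]
Summing over the classes gives $\hh(y^n)\le(n/T)(T+w)s+o(ns)$. With (\ref{cond3}), this proves the upper bound in (\ref{simo}).

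\subsection{Reduction to a Dimension Count}

We work on a probability space carrying two independent copies $h,h'$ of the fading. A uniformly bounded random operator between spaces $\ell^2(\Z;\C^k)$ is \emph{covariant} if shifting $(h,h')$ by $T$ conjugates it by the shift. On covariant operators,
\[
\tau(Q)=\sum_{t=1}^T\E\tr Q(t,t)
\]
is a faithful normal trace. The dimension of a covariant closed subspace is the trace of its projection. We use the standard properties of this von Neumann dimension \cite{Luck02}: it is additive, the rank--nullity formula holds, and nested subspaces of equal dimension coincide almost surely.

Let $\cN\subseteq\ell^2(\Z)$ consist of the sequences whose block Fourier transform lies in $\ker S(\nu)$ for almost every $\nu$. A summable sequence $v$ lies in $\cN$ if and only if $\sum_tv_t^*h_{1,t}=0$ almost surely. The elements of $\cN$ supported in $\cM+T\Z$ form a space of dimension $|\cM|-\bar d(\cM)$. Put
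\[
\cC=\cC(h)=\{u\in\cN^M:\ h_t^\dagger u_t=0\text{ for all }t\}.
\]

Apply Lemma~\ref{lem:jac} with $\alpha=\sqrt\rho$ and $\xi^0=1$. The matrix in (\ref{jac}) dominates $\rho$ times the compression to $\{1,\dots,n\}$ of the covariant operator
\[
Q=\diag_t\Big(\frac{h_th_t^\dagger}{1+\|h_t\|^2}\Big)+I_M\otimes\tilde R,
\]
where $\tilde R$ has symbol $S(I+S)^{-1}$. Note that $\ker Q=\cC$. Jensen's inequality, applied in an eigenbasis of the compression, gives
\[
\hh(y^n)\ge\frac nT\,\tau\log(I+\rho Q)-O(n)=\frac nT(MT-\dim\cC)s-o(ns).
\]
Also $\hh(y^n|x^n)\le(n/T)M\bar ds+o(ns)$. It therefore suffices to find an admissible partition with
\begin{equation}
\dim\cC\le(M-1)T-w.\label{goal}
\end{equation}

\subsection{The Structure of $\cC$}

The following lemma replaces the notion of a generic point. It rests on the subharmonicity of regularized determinants, which is familiar from \cite{Brown86}.

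\begin{lemma}\label{lem:pencil}
Let $F(\eta)=F_0+\eta F_1$, $\eta\in\C$, be covariant operators whose law depends only on $|\eta|$. Then:

(i) $\dim\ker F(\eta)$ is nonincreasing in $|\eta|$;

(ii) for almost every $\eta$, the space $F_1\ker F(\eta)$ is almost surely orthogonal to $\ker F(\eta)^\dagger$.
\end{lemma}
\begin{IEEEproof}
For $c>1$ put $\varphi_c(\eta)=\tau\log(I+cF^\dagger F)$. Let $\Pi$ and $\Pi'$ be the projections on $\ker F$ and $\ker F^\dagger$. Differentiation gives
\[
\partial_\eta\partial_{\bar\eta}\varphi_c=c\,\tau\big[(I+cF^\dagger F)^{-1}F_1^\dagger(I+cFF^\dagger)^{-1}F_1\big]\ge c\,\tau\big[\Pi F_1^\dagger\Pi'F_1\Pi\big]\ge0.
\]
So $\varphi_c$ is radial and subharmonic, and hence nondecreasing in $|\eta|$. As $c\to\infty$, $\varphi_c/\log c$ tends to the rank of $F(\eta)$, which proves (i). For (ii), integrate the inequality against a nonnegative smooth function of compact support. After integration by parts the left side is $O(\log c)$. Divide by $c$ and let $c\to\infty$.
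\end{IEEEproof}

Let $g$ be a linear combination of $h$ and $h'$ with the law of $h$. Let $\beta_t>0$ be a covariant sequence such that $\beta_t^2(1+\|g_t\|^2)$ is bounded. Define $F_{\beta,g}$ on $\ell^2(\Z)$ by
\[
F_{\beta,g}b=\Pi_{\cN^M}(\beta_tb_tg_t)_t .
\]
Its adjoint on $\cN^M$ has kernel $\cC(g)$. By rank--nullity, for every choice of $\beta$,
\begin{equation}
\dim\ker F_{\beta,g}=\kappa:=\dim\cC-(M-1)T+M\bar d.\label{index}
\end{equation}
Put $\cK_\beta(g)=\beta\ker F_{\beta,g}$. Write $\cK(g)$ for this space when $\beta_t=(1+\|g_t\|^2)^{-1/2}$, with the Hilbert norm of the kernel. Every $\cK_\beta(g)$ is contained in $\cK(g)$, and by (\ref{index}) it is dense there. From now on, $\beta_t=(1+\|h_t\|^2+\|h'_t\|^2)^{-1/2}$.

\emph{Step 1: almost surely, $a^*u\in\cC(h)$ for all $a\in\cK(h)$ and $u\in\cC(h)$.} The product is taken at each time $t$. Apply Lemma~\ref{lem:pencil}(ii) to
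\begin{equation}
b\mapsto\Pi_{\cN^M}\big(\beta b\,(h'+\eta h)\big),\label{pencil}
\end{equation}
and fix an $\eta$ for which the conclusion holds. The processes
\[
g=\frac{h'+\eta h}{\sqrt{1+|\eta|^2}},\qquad g'=\frac{h-\eta^*h'}{\sqrt{1+|\eta|^2}}
\]
are independent copies of $h$, and they define the same $\beta$. For $a\in\cK_\beta(g)$ and $u\in\cC(g)$, the lemma gives $\sum_ta_tu_t^\dagger h_t=0$. Since $u_t^\dagger g_t=0$, this means that $\sum_ta_tu_t^\dagger g'_t=0$.

Rename $(g,g')$ as $(h,h')$, and fix a typical $h$, an $a\in\cK(h)$ and a $u\in\cC(h)$. For almost every $h'$ we have $\sum_t|a_t|^2\|h'_t\|^2<\infty$, so $a\in\cK_\beta(h)$ and $\sum_t(a_t^*u_t)^\dagger h'_t=0$. The sequence $a^*u$ is summable, so it lies in $\cN^M$, and hence in $\cC(h)$.

\emph{Step 2: the relation ``$a_t=a_{t'}$ for all $a\in\cK(h)$'' is almost surely deterministic.} Fix a lag $l$, and let $B(h)$ be the set of times $t$ that are related to $t+l$. Let $F(\eta)$ be the operator (\ref{pencil}) together with the second component
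\[
b\mapsto\big(1_{t\in B(h)}\,(\beta_tb_t-\beta_{t+l}b_{t+l})\big)_t .
\]
Its law depends only on $|\eta|$, since $B(h)$ is unchanged when $h$ is multiplied by a phase.

For real $\eta>0$ define $g$ as in Step 1. If $B(h)$ were replaced by $B(g)$, the kernel would have dimension $\kappa$. The replacement changes the dimension by at most $\sum_{t=1}^T\Pr[t\in B(h)\triangle B(g)]$. This tends to zero as $\eta\to\infty$: the process $g$ has the law of $h$ and converges to $h$ coordinatewise, and the indicator of $t\in B(h)$ can be approximated in $L^1$ by bounded continuous functions of finitely many coordinates. By Lemma~\ref{lem:pencil}(i), $\dim\ker F(0)\ge\kappa$.

But $\ker F(0)\subseteq\ker F_{\beta,h'}$, and the latter has dimension $\kappa$. So every $a\in\cK_\beta(h')$ satisfies $a_t=a_{t+l}$ for $t\in B(h)$. By density, $B(h)\subseteq B(h')$ almost surely. As $h$ and $h'$ are i.i.d., $B(h)$ is deterministic.

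\emph{Step 3: $\cC$ splits along the classes of this relation.} The classes form a deterministic partition of $\Z$, which is invariant under the shift by $T$. Every $a\in\cK(h)$ vanishes on an infinite class, so there is at most one such class. For a finite class $A$, the events ``$\cK(h)$ vanishes on $A+kT$'' are disjoint and equally likely, so they are null. By Baire's theorem, almost surely some $a\in\cK(h)$ takes distinct nonzero values on the finite classes.

Multiplication by $a^*$ preserves $\cC$ by Step 1. Its spectrum is a sequence tending to zero, so by Runge's theorem the indicator of each finite class is a uniform limit of polynomials in $a^*$. Hence $\cC$ is the orthogonal sum of its subspaces supported on single classes.

\subsection{Induction}

We prove (\ref{goal}) by induction on $T$, for all block-stationary processes at once. There are three cases.

(a) The only class is $\Z$. Then $\kappa=0$, and (\ref{index}) gives (\ref{goal}) with $\cM=\{1,\dots,T\}$.

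(b) The classes form at least two orbits under the shift by $T$. On each orbit, the fading is block-stationary with a smaller block length. By Step 3, $\cC$ is the sum of the corresponding spaces. Apply the induction hypothesis to each orbit and combine the partitions. Merging the sets $\cM$ does not increase the weight, because $\bar d(\cdot)$ is subadditive.

(c) The classes are the translates $A+kT$ of one finite set. Let $\tilde h$ be the process in which these translates are independent and have their original laws. By Step 3, $\dim\cC$ is the same for $h$ and $\tilde h$. The space $\cN$ of $\tilde h$ is contained in that of $h$, so every admissible partition has at least as large a weight for $\tilde h$ as for $h$. It is therefore enough to prove (\ref{goal}) for $\tilde h$.

If $\tilde h$ falls under (a) or (b), we are done. If it falls under (c), each element of $\cK(\tilde h)$ takes one value per class, so $\kappa\le1$. Since $\bar d=d(A)$ for $\tilde h$, (\ref{index}) gives $\dim\cC\le(M-1)T-(Md(A)-1)$. This is (\ref{goal}) for the partition into translates of $A$.

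\section{Proof of Proposition~\ref{pro:ach}}\label{app:ach}

By (\ref{cond2}) and (\ref{sub}), $\hh(y^n|x^n)\le M\sum_j\Phi(\alpha_j,\lambda)+o(ns)$. It remains to bound (\ref{jac}) from below. If $m=M$, drop the second matrix and use $\E\log|\det H_t|^2=O(1)$. Otherwise put $a=M-m$, fix $0<\theta<\lambda/a$, and let $u_t=e^{2\pi\ii\theta t}$. Number the receive antennas $0,\dots,M-1$ and the active transmit antennas $0,\dots,m-1$.

\emph{Two polynomial matrices.} Define the $a\times M$ matrix $B(u)$ by
\[
(B(u)g)_i=\sum_{l=0}^m(-1)^l\binom ml u^{m-l}g_{i+l},\qquad0\le i<a.
\]
It annihilates $g_r=p(r)u^r$ for every polynomial $p$ of degree less than $m$. Define the $M\times m$ matrix $A(u)$ by
\[
A_{r,j}(u)=p_j(r)u^{r-j},\qquad p_j(r)=\prod_{k=0}^{j-1}(r-k)\prod_{k=j+a+1}^{M-1}(r-k).
\]
Each $p_j$ has degree $m-1$, so $B(u)A(u)=0$. The nonzero entries of $A(u)$ are monomials of degree between $0$ and $a$. Its top $m\times m$ block is triangular with a constant nonzero diagonal.

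Multiplication by $B(u)$ maps the $\C^M$-valued polynomials of degree less than $a$ into the $\C^a$-valued polynomials of degree less than $M$. Both spaces have dimension $Ma$, and we claim that the map is bijective. Let $g_r(u)=\sum_kc_{r,k}u^{r+k}$ be in its kernel. For each $k$, the sequence $(c_{r,k})_r$ has zero $m$th differences, so it is a polynomial in $r$ of degree less than $m$. It can be nonzero only when $0\le r+k<a$, so it vanishes at $m$ or more points. Hence $g=0$.

\emph{A component of the fading.} Let $\gamma_t$ be a stationary Gaussian process with spectral density $c\min_{0\le k\le a}S(\nu+k\theta)$, where $c>0$. It is nonzero because $a\theta<\lambda$. Each process $\gamma_tu_t^k$, $0\le k\le a$, has density at most $cS$. By the Cauchy--Schwarz inequality, for small $c$ the covariance of the array $H'_t=\gamma_tA(u_t)$ is dominated by that of $H$. So we may write $H=H'+H''$, with $H''$ Gaussian and independent of $H'$.

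The quantity under the expectation in (\ref{jac}) is the logarithm of a sum of squared moduli of polynomials in $H$. It is therefore plurisubharmonic. Averaging over a common phase of $H''$ shows that replacing $H$ by $H'$ does not increase the expectation. Using also Lemma~\ref{lem:phi}(b), we obtain $\hh(y^n)\ge\E\Ld(Q_1+Q_2)-o(ns)$, where
\[
Q_1=\diag_t\big(|\gamma_t|^2A(u_t)D_tA(u_t)^\dagger\big),\qquad Q_2=I_M\otimes\sum_jW_jP_{a\theta}W_j^\dagger.
\]
The matrix $B=\diag_tB(u_t)$ has bounded norm and annihilates the range of $Q_1$. So (\ref{sub}) gives
\[
\Ld(Q_1+Q_2)\ge\Ld(Q_1)+\Ld(BQ_2B^\dagger)-O(n).
\]
Since $\det A(u_t)^\dagger A(u_t)$ is bounded below, $\E\Ld(Q_1)\ge\sum_{j,t}\log|\alpha_{j,t}|^2-O(n)$.

The matrix $I_M\otimes P_{a\theta}$ is the covariance of $g_t=\sum_{k<a}u_t^kg_t^{(k)}$, where the $Ma$ scalar components of the $g^{(k)}$ are independent with covariance $P_\theta$. We have $B(u_t)g_t=\sum_{k<M}u_t^k\tilde g^{(k)}_t$, where the components of the $\tilde g^{(k)}$ arise from those of the $g^{(k)}$ by the fixed bijection above. Hence
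\[
B(I_M\otimes P_{a\theta})B^\dagger\succeq c'\,I_a\otimes P_{M\theta}
\]
for a constant $c'>0$. Multiplication by $W_j$ commutes with $B$, so $\Ld(BQ_2B^\dagger)\ge a\,\Phi(\alpha\xi^0,M\theta)-O(n)$. By concavity, $\Phi(\alpha\xi^0,M\theta)\ge(a\theta/\lambda)\Phi(\alpha\xi^0,M\lambda/a)$. Letting $\theta\uparrow\lambda/a$ proves (\ref{ach}).

\section{Proof of Lemma~\ref{lem:path}}\label{app:path}

Fix an integer $B\ge1$ and put $L=MB^2$. For $0\le i\le L$, let $\cT_i$ be the set of times $t\le n$ that are congruent modulo $L$ to one of $1,\dots,i$. For $0\le q\le L$, consider the auxiliary channel
\[
v_t=y_t^\top g_t+w_t .
\]
Here $w_t$ is unit Gaussian noise, and the $M$ components of $g$ are independent Gaussian processes with covariance $P_{q/L}$. Put
\[
F(i,q)=\E\log\det\cov(v_{\cT_i}|y^n),\qquad\hh_i=\hh(y_{\cT_i}).
\]
Then $F$ is nondecreasing in both arguments, $F(L,q)=\E\Phi(y,q/L)$, and
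\[
F(i+1,q)-F(i,q)\le\sigma:=n(s+O(1))/L .
\]

\emph{One step.} We claim that for $0\le i<L$ and $1\le q\le L$,
\begin{equation}
\hh_{i+1}-\hh_i\le M[F(i+1,q)-F(i,q)]+[F(i,q)-F(i,q-1)]+o(ns).\label{step}
\end{equation}
Let $\mathcal U=\cT_{i+1}\setminus\cT_i$. All covariances in this paragraph are conditional on $y^n$. For $t\in\mathcal U$, let $\Sigma_t$ be the covariance of $g_t$ given $v$ on $\cT_i$ and on the earlier times of $\mathcal U$. It depends only on the values of $y$ at those times. By the chain rule,
\[
\sum_{t\in\mathcal U}\E\log(1+y_t^\dagger\Sigma_t^*y_t)=F(i+1,q)-F(i,q).
\]
By Lemma~\ref{lem:dual}, it remains to bound $-\sum_{t\in\mathcal U}\log\det\Sigma_t$. The matrix $\Sigma_t$ can only decrease if we condition on the earlier values of $g$ in $\mathcal U$ in place of those of $v$. The vectors $g_t$, $t\in\mathcal U$, are i.i.d. with covariance $(q/L)I$. Therefore
\begin{align*}
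-\sum_{t\in\mathcal U}\log\det\Sigma_t&\le-\log\det\cov(g_{\mathcal U}|v_{\cT_i})\\
&=\log\det\cov(v_{\cT_i})-\log\det\cov(v_{\cT_i}|g_{\mathcal U})+O(n).
\end{align*}
Let $\tilde g$ have independent components with covariance $P_{(q-1)/L}$, and put
\[
g'_t=\tfrac12\big(e^{2\pi\ii t/L}-e^{2\pi\ii(i+1)/L}\big)\tilde g_t .
\]
The covariance of $g'$ is dominated by that of $g$, so we may write $g=g'+g''$ with independent terms. The process $g'$ vanishes on $\mathcal U$, and the factor multiplying $\tilde g_t$ has modulus at least $\sin(\pi/L)$ on $\cT_i$. Conditioning on $g''$ gives
\[
\E\log\det\cov(v_{\cT_i}|g_{\mathcal U})\ge F(i,q-1)-O(n).
\]
This proves (\ref{step}).

\emph{Summation.} Put $G(i,k)=B^{-1}\sum_{b=1}^BF(i,k+b)$. Let $0\le k<B^2$ and $Mk\le i<M(k+1)$. Average (\ref{step}) over $q=k+1,\dots,k+B$; these values are at most $L$ because $M\ge2$. The last bracket becomes
\[
\frac{F(i,k+B)-F(i,k)}B\le G(Mk,k)-G(Mk,k-1)+\frac{M\sigma}B.
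\]
Summing over the $M$ values of $i$, we obtain
\[
\hh_{M(k+1)}-\hh_{Mk}\le M\big[G(M(k+1),k)-G(Mk,k-1)\big]+\frac{M^2\sigma}B+o(ns).
\]
The sum over $k$ telescopes, and gives
\[
\hh(y^n)\le MF(L,B^2+B)+\frac{Mns}B+o(ns).
\]
Since $(B^2+B)/L=1/M+1/(MB)$, the lemma follows on taking $B\ge M/\epsilon$.

\section{Proof of Theorem~\ref{th:under}}\label{app:under}

Let $M\le K$ and $M(K+1)\lambda\le1$. The constructions below are made conditionally on $x^n$. Put $\tilde x_t=x_t/\sqrt\rho$.

\subsection{The Conditional Entropy}

Let $g$ have $K$ independent stationary Gaussian components with spectral density $1_{[0,\lambda)}$. Its covariance operator $P$ on $\ell^2(\Z;\C^K)$ is a projection. For $a\in[0,s]$, observe $e^{a/2}\tilde x_t^\top g_t$, $1\le t\le n$, in unit Gaussian noise. Let $w^{(a)}$ be the error process of the conditional-mean estimate of $g$, and let $\Sigma_t(a)$ be the covariance of $w_t^{(a)}$. The covariance of $w^{(a)}$ is dominated by $P$ and decreases with $a$. Moreover,
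\begin{equation}
\E|\tilde x_t^\top w^{(a)}_t|^2\le e^{-a},\qquad\Sigma_t(0)\succeq\frac\lambda2I.\label{post}
\end{equation}
The second inequality holds because the map $Ag=(\tilde x_t^\top g_t)_{t=1}^n$ has norm at most one.

The error covariance is $P-e^aPA^\dagger(I+e^aAPA^\dagger)^{-1}AP$. Taking the trace of the subtracted term gives the I-MMSE identity \cite{GSV05} in the form
\[
\frac d{da}\Ld(e^aAPA^\dagger)=\sum_{t\in\Z}\tr\big(\lambda I-\Sigma_t(a)\big).
\]
Every term of the sum is nonnegative. Let $k_t(a)$ be the number of eigenvalues of $\Sigma_t(a)$ below $\lambda/s$. It is nondecreasing in $a$, and $k_t(0)=0$ for $s>2$. For $1\le r\le M$, let $\phi_r(t)$ be the largest integer $a\in[0,s]$ with $k_t(a)<r$. Since $\tr(\lambda I-\Sigma_t(a))\ge(1-1/s)\lambda k_t(a)$, integration over $a$ and (\ref{cond2}) give
\begin{equation}
\hh(y^n|x^n)\ge M\lambda\sum_{r=1}^M\sum_{t=1}^n\big(s-\E\phi_r(t)\big)-o(ns).\label{under1}
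\end{equation}

\subsection{A Relation among the Outputs}

Fix $r\le M$. For each integer $a\in[0,s]$, take $K-r+1$ copies of $w^{(a)}$. Given $x^n$, all these copies are independent of each other, of the fading and of the noise. At time $t$, form the $(K+1)\times K$ matrix whose rows are these copies and the first $r$ rows of $H_t$. Its signed maximal minors form a left null vector. Let $u^{(a)}_{i,t}$ be the coefficient of the $i$th row of $H_t$ in this vector, and put
\[
U_{i,t}=\sum_ae^{a/2}u^{(a)}_{i,t}\quad(1\le i\le r),\qquad\psi_t=\log\E\big[|U_{r,t}|^2\,\big|\,x^n\big].
\]
We need four properties of $U$.

First, apply the null vector to $\tilde x_t$. The coefficient of each copy of $w^{(a)}$ is independent of that copy and has bounded mean square. By (\ref{post}), $\sum_iu_{i,t}^{(a)}y_{i,t}/\sqrt\rho$ has mean square $O(e^{-a})$. Hence
\begin{equation}
\E\Big|\sum_{i\le r}U_{i,t}y_{i,t}\Big|^2=O(\rho s^2).\label{rel}
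\end{equation}

Second, the terms of $U_{i,t}$ are orthogonal. The mean square of $u^{(a)}_{i,t}$ does not depend on $i$. It equals $(K-r+1)!\,(r-1)!$ times the elementary symmetric function of degree $K-r+1$ in the eigenvalues of $\Sigma_t(a)$. At $a=\phi_r(t)$, at least $K-r+1$ eigenvalues are $\lambda/s$ or more. Together with (\ref{post}), this gives
\begin{equation}
-O(1)\le\psi_t\le s+O(1),\qquad\psi_t\ge\phi_r(t)-O(\log s).\label{psi}
\end{equation}

Third, $U_{r,t}$ is multilinear in $K$ independent Gaussian vectors, once the $l$th copies at all levels $a$ are grouped into one vector for each $l$. By concavity of the logarithm, every Gaussian vector $G$ satisfies $\E\log\|G\|^2\ge\log\E\|G\|^2-\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant. Applying this $K$ times gives
\begin{equation}
\E\log|U_{r,t}|^2\ge\E\psi_t-K\gamma_{\rm E}.\label{logU}
\end{equation}

Fourth, each $u_i^{(a)}$ is a sum of $K!$ products of $K$ independent processes. Each factor has covariance at most $P_\lambda$ or equal to $R_n$, and at least one factor is of the first kind. By the Schur product theorem, each product has covariance at most $P_{K\lambda}$. Hence
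\begin{equation}
\cov(U_i|x^n)\preceq O(\rho)\,P_{K\lambda}.\label{band}
\end{equation}

\subsection{The Output Entropy}

Let $V_t=U_t+N_t\in\C^r$, where the $N_t$ are independent standard Gaussian vectors. We use $V^n$ as side information. The variable $\sum_iV_{i,t}y_{i,t}/\sqrt\rho$ has mean square $O(s^2)$ by (\ref{rel}). Solve this linear expression for $y_{r,t}$. Since $\E\log|V_{r,t}|^2\ge\E\log|U_{r,t}|^2$, (\ref{logU}) gives
\begin{equation}
\hh(y_{r,t}|y_{1,t},\dots,y_{r-1,t},V_t)\le s-\E\psi_t+O(\log s).\label{gain}
\end{equation}

To bound the cost of the side information, fix $L$ and put $q=\lceil K\lambda L\rceil$. Let $\Lambda\subset\Z$ be a union of $q$ consecutive residue classes modulo $L$. By averaging, we can choose it so that
\[
\sum_{t\in\Lambda,\,1\le t\le n}\E\psi_t\le\frac qL\sum_{t=1}^n\E\psi_t.
\]
The functions $e^{2\pi\ii\nu t'}$, $t'\in\Lambda$, form a Riesz basis of $L^2[0,q/L)$. Indeed, cutting this interval into $q$ pieces of length $1/L$ reduces the claim to the invertibility of a Vandermonde matrix. So every $e^{2\pi\ii\nu t}$ has an expansion in this basis whose coefficients have $\ell^2$ norm $O(1)$.

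Truncate the expansion to $|t'-t|\le n_0(\rho,L)$, so that the squared error is at most $1/\rho$. By (\ref{band}), for $n_0<t\le n-n_0$ a fixed linear combination of the samples $V_{t'}$, $t'\in\Lambda\cap[1,n]$, predicts $V_t$ with mean square error $O(1)$. For $t\in\Lambda$, and for the $2n_0$ boundary times, Lemma~\ref{lem:dual} and Jensen's inequality give $\hh(V_t)\le r\,\E\psi_t+O(\log s)$. Therefore
\[
I(y^n;V^n)\le\hh(V^n)-\hh(N^n)\le\frac{rq}L\sum_t\E\psi_t+o(ns).
\]
Adding (\ref{gain}) over $t$, we obtain
\[
\hh(y_r^n|y_1^n,\dots,y_{r-1}^n)\le ns-\Big(1-\frac{rq}L\Big)\sum_t\E\psi_t+o(ns).
\]
The hypothesis on $\lambda$ gives $1-rq/L\ge M\lambda-M/L$. Use (\ref{psi}), sum over $r$, and let $L\to\infty$. This yields
\[
\hh(y^n)\le Mns-M\lambda\sum_{r,t}\E\phi_r(t)+o(ns).
\]
When we subtract (\ref{under1}), the terms $\phi_r(t)$ cancel, and $I(x^n;y^n)\le M(1-M\lambda)ns+o(ns)$.

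\section{Proof of Theorem~\ref{th:counter}}\label{app:counter}

The values $m=1,2,3$ in the definition of $\chi_0$ give $1,2,2$. We apply Proposition~\ref{pro:ach} with $m=3$, so that $M\lambda/(M-m)=5/12$. Put
\[
D=\lfloor s/\log9\rfloor,\qquad b=7D,\qquad L=24b,\qquad\zeta_t=e^{2\pi\ii t/L},
\]
and choose
\begin{align*}
\alpha_{1,t}&=\alpha_{2,t}=\sqrt\rho,&\alpha_{3,t}&=(2-\zeta_t)^D,\\
\xi^0_{1,t}&=\zeta_t^{2b},\quad\xi^0_{2,t}=\zeta_t^{14b},&\xi^0_{3,t}&=\tfrac12(\zeta_t^{-b}+\zeta_t^{7b}).
\end{align*}
Then $1\le|\alpha_{3,t}|^2\le\rho$, and the time average of $\log|\alpha_{3,t}|^2$ is $D\log4+O(1)$.

\emph{Toeplitz determinants.} Let $\Delta_q$ be the $q\times q$ Toeplitz determinant of the symbol $|1-\zeta/2|^{2D}$. We use two classical facts \cite{Simon05}. First, $\Delta_{q+1}/\Delta_q$ is the minimum of $\|p(\zeta)(1-\zeta/2)^D\|^2$, in $L^2$ of the unit circle, over polynomials $p$ of degree at most $q$ with $p(0)=1$. Second, by the strong Szeg\H{o} theorem, if the logarithm of a smooth positive symbol has Fourier coefficients $c_k$ with $c_0=0$, then $\log\Delta_q\to\sum_{k\ge1}k|c_k|^2$. Here the limit is
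\[
E:=D^2\log(4/3).
\]
Cauchy's estimate on $|\zeta|=3/2$ bounds the $k$th Taylor coefficient of $(1-\zeta/2)^{-D}$ by $4^D(2/3)^k$. Taking for $p$ the Taylor polynomial of degree $q$ gives
\[
1\le\Delta_{q+1}/\Delta_q\le1+4\cdot36^D(4/9)^q .
\]
Hence $\log\Delta_q=E-O(1)$ for $q\ge14D$. If $\mathsf T_q$ is the Toeplitz matrix of the symbol $|2-\zeta|^{2D}$, it follows that
\begin{equation}
\log\det\mathsf T_q=qD\log4+E-O(1),\qquad q\ge14D.\label{toep}
\end{equation}

\emph{Reduction to one period.} Let $x$ have period $L$, and let $\mu L\le L$ be an integer. By (\ref{szego}) with block length $L$,
\[
\lim_{n\to\infty}\frac1n\Phi(x,\mu)=\frac1L\Ld\Big(\sum_jX_j\Pi_{[0,\mu L)}X_j^\dagger\Big).
\]
The matrices on the right act on $\C^L$, and $\Pi_J$ is the projection on the Fourier modes $(\zeta_t^l)_t$ with $l\in J$. Indeed, the block spectral density at every frequency is unitarily equivalent to the matrix on the right.

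Since $\lambda L=40D$ and $\mathsf T_q\succeq I$, (\ref{toep}) gives
\begin{equation}
\lim_{n\to\infty}\frac1n\sum_j\Phi(\alpha_j,\lambda)\le\frac{10}{21}s+\frac5{21}D\log4+\frac EL+O(1).\label{cup}
\end{equation}

Now let $\mu=5/12$, so that $\mu L=10b$, and consider the sequence $\alpha\xi^0$. The first two antennas contribute $\rho$ times the projection on the modes $[2b,12b)\cup[14b,24b)$. The remaining modes form two gaps,
\[
G=[0,2b)\cup[12b,14b).
\]
For the third antenna keep only the modes $[0,8b)$. Multiplication by $\xi^0_3$ sends each of them to one mode in $J=[-b,3b)\cup[11b,15b)$ and one mode in $[3b,11b)$, each with coefficient $1/2$. Every mode of $J$ occurs exactly once.

Multiplication by $\alpha_3$ raises a mode by an amount between $0$ and $D\le b$. So the modes in $[3b,11b)$ do not reach $G$, and every mode that does reach $G$ lies in $J$. The compression of the third antenna's contribution to $G$ is therefore at least
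\[
\tfrac14\,\Pi_G\diag_t(|\alpha_{3,t}|^2)\Pi_G=\tfrac14\,(\mathsf T_{14D}\oplus\mathsf T_{14D}).
\]
By (\ref{sub}) and (\ref{toep}),
\begin{equation}
\lim_{n\to\infty}\frac1n\Phi(\alpha\xi^0,5/12)\ge\frac56s+\frac16D\log4+\frac{2E}L-O(1).\label{clow}
\end{equation}

Insert (\ref{cup}) and (\ref{clow}) in (\ref{ach}). The resulting rate is at least
\[
\Big(2+\frac{10}3-\frac{10}3\Big)s+\Big(1+\frac23-\frac53\Big)D\log4+(8-7)\frac EL-o(s)=2s+\frac{D\log(4/3)}{168}-o(s).
\]
Since $D=s/\log9+O(1)$, the theorem follows.

\end{document}
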